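# A one-lemma proof of the algorithmic Banaszczyk bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansal, Dadush and Garg gave an efficient algorithm that signs any $n$ vectors of Euclidean norm at most one so that their sum has $\ell_\infty$-norm $O(\sqrt{\log n})$. We derive this theorem from a single lemma: an explicit function of the current point does not increase in expectation during a step of the Gram–Schmidt walk. The proof uses only orthogonal projections and the convexity of a function of one variable. The lemma also gives the optimal subgaussian constant of the walk, and a deterministic version with discrepancy at most $\sqrt{2\ln(2n)}$.

## 1. Introduction

Throughout, $|\cdot|$ is the Euclidean norm, and $A$ is a real $m\times n$ matrix whose columns $v_1,\dots,v_n$ satisfy $|v_j|\le 1$.

**Theorem 1.** *There is a randomized polynomial-time algorithm that outputs $X\in\{-1,1\}^n$ such that*
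$$\Pr\big[\|AX\|_\infty\ge\lambda\big]\le 2n\,e^{-\lambda^2/2}\qquad\text{for all }\lambda>0.$$
*In particular, $\|AX\|_\infty\le\sqrt{2\ln(2n/\varepsilon)}$ with probability at least $1-\varepsilon$. For a set system on $n$ elements in which each element lies in at most $t$ sets, the algorithm finds a coloring of discrepancy at most $\sqrt{2t\ln(2n/\varepsilon)}$ with probability at least $1-\varepsilon$.*

Taking $\varepsilon=1/\mathrm{poly}(n)$ gives both main theorems of Bansal, Dadush and Garg [2]. These match the existence bounds of Banaszczyk [1].

### Previous proofs

**Small-step walks.** The proof in [2] solves a semidefinite program at each step, shows progress by duality, and applies Freedman's inequality three times. Large rows and large entries are treated separately. Later proofs in this family use multiplicative weights [3], barrier potentials [4] or regularization [5]. The algorithm of [3] is deterministic. Streamlined accounts appear in [6, Appendix A.1] and in the monograph [7].

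**The Gram–Schmidt walk.** Call a random vector $Y$ *$\sigma$-subgaussian* if $\mathbb E e^{\langle\theta,Y\rangle}\le e^{\sigma^2|\theta|^2/2}$ for all $\theta$. Bansal, Dadush, Garg and Lovett [8] introduced the walk used below and proved that $AX$ is $\sqrt{40}$-subgaussian. Harshaw, Sävje, Spielman and Zhang [9] obtained the optimal constant $1$. The algorithm is simple, but both analyses are long. They divide the trajectory into pivot phases and build an orthogonal decomposition that depends on the whole trajectory. Then [8] separates good and bad times, while [9] runs a backward induction inside each phase.

**Coupled Gaussian walks.** The simplest previous proof I know is that of Aden-Ali [10], which builds on Liu, Sah and Sawhney [11]. It constructs a Markov chain that preserves the Gaussian measure and bounds its transition probabilities. It then couples three copies of the chain so that their steps always sum to a sign. The coupling requires a feasibility argument for a system of inequalities and a two-branch sampler. Hölder's inequality finally gives the subgaussian constant $3$. That algorithm is online and runs in linear time, and the one used here has neither property.

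**Stronger bounds.** The order $\sqrt{\log n}$ is no longer the best known. Bansal and Jiang [6] obtained $\widetilde O(\log^{1/4}n)$. Guo, Fang and Lu [12] then proved the Komlós conjecture, and Karingula and Lovett [13] gave an elementary existence proof. Constant discrepancy can also be found in polynomial time, using spectral machinery [14, 15].

### What is new

The algorithm is that of [8], and its subgaussian constant is known from [9]. The contribution is the proof, namely the potential (2) and its one-step inequality, Lemma 2.

The potential depends only on the current point, so no phases or decomposition of the trajectory are needed. There is also no auxiliary process or coupling, no semidefinite program, no small-step approximation, and no separate treatment of large rows or entries. No result from the papers above is used.

Because the potential is explicit, it also derandomizes the walk (Corollary 4). To my knowledge this is new as well.

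## 2. The walk

For $x\in[-1,1]^n$, call an index $j$ *alive* if $|x_j|<1$. If $x$ is not a vertex of the cube, its *pivot* $p$ is the smallest alive index. Define:

- $V$, the span of the alive columns, and $P$, the orthogonal projection onto $V$;
- $W$, the span of the columns $v_j$ with $j$ alive and $j\ne p$;
- $d$, the component of $v_p$ orthogonal to $W$.

Thus
$$d\in v_p+W,\qquad d\perp W,\qquad V=W+\mathbb Rd,\qquad |d|\le1 .$$

> **Gram–Schmidt walk [8].** Start at $x=0$. While $x$ is not a vertex:
>
> 1. Find $u\in\mathbb R^n$, supported on the alive indices, with $u_p=1$ and $Au=d$.
> 2. The line $x+\mathbb Ru$ meets the cube in a segment with $x$ in its interior. Move to a random endpoint $x'=x+\delta u$ of this segment, with probabilities chosen so that $\mathbb E\delta=0$.
>
> Output the final vertex $X$.

Each step brings at least one alive coordinate to $\pm1$, where it stays. So there are at most $n$ steps. Finding $u$ amounts to solving the linear equations $\langle v_j,Au\rangle=0$ for the alive $j\ne p$. The walk therefore uses polynomially many arithmetic operations. Bit sizes are checked in the appendix.

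## 3. The proof

For $s\in[-1,1]$ and $c\in\mathbb R$, put
$$h_s(c)=\tfrac{1+s}{2}\,e^{c}+\tfrac{1-s}{2}\,e^{-c},\qquad g_s(c)=\tfrac12c^2+sc-\ln h_s(c).$$
We have $g_s(0)=g_s'(0)=0$. Since $h_s''=h_s$ and $|h_s'|\le h_s$, we also have $g_s''=(h_s'/h_s)^2\in[0,1]$. Hence
$$g_s\text{ is convex}\qquad\text{and}\qquad 0\le g_s(c)\le\tfrac12c^2. \tag{1}$$

Fix $\theta\in\mathbb R^m$ and define
$$\Phi_\theta(x)=\exp\Big(\langle\theta,Ax\rangle+\tfrac12|P\theta|^2-q(x)\Big),\qquad q(x)=g_{x_p}\big(\langle\theta,d\rangle\big)\ge0. \tag{2}$$
At a vertex we set $V=\{0\}$, $P=0$ and $q=0$, so that $\Phi_\theta(x)=e^{\langle\theta,Ax\rangle}$ there.

*Motivation (not used below).* The potential is the moment generating function of $Ax+(\xi-x_p)d+Z$. Here $\xi$ is a random sign with mean $x_p$, and $Z$ is an independent centered Gaussian with covariance $P-dd^{\mathsf T}$. It accounts exactly for rounding the pivot along the current direction, and replaces the rest of the future by a Gaussian.

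**Lemma 2.** *A step of the walk from any non-vertex $x$ satisfies $\mathbb E\,\Phi_\theta(x')\le\Phi_\theta(x)$.*

*Proof.* Primes denote the objects attached to $x'$. Put
$$c=\langle\theta,d\rangle,\qquad g=g_{x_p+\delta},\qquad \eta=P\theta-P'\theta .$$
Since $V'\subseteq V$, we have $|\eta|^2=|P\theta|^2-|P'\theta|^2$. Also $\langle\theta,y\rangle=\langle\eta,y\rangle$ for every $y\in V$ orthogonal to $V'$. We claim that, for both outcomes of the step,
$$g(c)\le q(x')+\tfrac12|\eta|^2. \tag{3}$$

*Case 1: $p$ is no longer alive.* Then $V'\subseteq W$, so $d\perp V'$. By (1), $g(c)\le\frac12\langle\eta,d\rangle^2\le\frac12|\eta|^2$.

*Case 2: $p$ is still alive.* Then it is still the pivot, so $q(x')=g(\langle\theta,d'\rangle)$, and we may assume $d'\neq d$. As $W'\subseteq W$, the difference $d'-d$ lies in $W$ and is orthogonal to $d$. Hence $\langle d,d'\rangle=|d|^2<|d'|^2$. Define $\kappa\in[0,1)$ and $y\in V$ by
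$$\kappa=\frac{|d|^2}{|d'|^2},\qquad d=\kappa d'+(1-\kappa)y .$$
The vector $y$ is orthogonal to $d'$ by the choice of $\kappa$, and to $W'$ because $d$ and $d'$ both are. So $y\perp V'$. Moreover $|d-\kappa d'|^2=(1-\kappa)|d|^2$, which gives $(1-\kappa)|y|^2=|d|^2\le1$. By (1) and Cauchy–Schwarz,
$$g(c)\le\kappa\,g\big(\langle\theta,d'\rangle\big)+(1-\kappa)\,g\big(\langle\eta,y\rangle\big)\le q(x')+\tfrac12(1-\kappa)|y|^2|\eta|^2\le q(x')+\tfrac12|\eta|^2 .$$
This proves (3).

Now use $Ax'=Ax+\delta d$, then (3), then the definition of $g_s$:
$$\frac{\Phi_\theta(x')}{\Phi_\theta(x)}=e^{\delta c+q(x)-q(x')-|\eta|^2/2}\le e^{\delta c+g_{x_p}(c)-g_{x_p+\delta}(c)}=\frac{h_{x_p+\delta}(c)}{h_{x_p}(c)} .$$
The last ratio is affine in $\delta$ and equals $1$ at $\delta=0$. Since $\mathbb E\delta=0$, its expectation is $1$. ∎

**Proof of Theorem 1.** Fix $\lambda>0$ and sum the potentials of the rows:
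$$\Psi(x)=1+\sum_{i=1}^m\Big(\tfrac12\Phi_{\lambda e_i}(x)+\tfrac12\Phi_{-\lambda e_i}(x)-1\Big).$$
At the final vertex the $i$-th summand is $\cosh(\lambda(AX)_i)-1\ge0$. Therefore
$$\Psi(X)\ge\cosh\big(\lambda\|AX\|_\infty\big)\ge\tfrac12e^{\lambda\|AX\|_\infty}. \tag{4}$$
At $x=0$, the numbers $\pi_i=|Pe_i|^2$ lie in $[0,1]$ and sum to $\operatorname{rank}A\le n$. (They are used to remove the dependence on $m$, as in [10].) Since $q\ge0$ and the exponential is convex,
$$\Psi(0)\le1+\sum_i\big(e^{\pi_i\lambda^2/2}-1\big)\le1+n\big(e^{\lambda^2/2}-1\big). \tag{5}$$
Applying Lemma 2 at each of the at most $n$ steps gives $\mathbb E\Psi(X)\le\Psi(0)\le ne^{\lambda^2/2}$. By (4) and Markov's inequality,
$$\Pr\big[\|AX\|_\infty\ge\lambda\big]\le 2e^{-\lambda^2}\,\mathbb E\Psi(X)\le2ne^{-\lambda^2/2}.$$
For a set system with incidence matrix $M$, apply this to $A=M/\sqrt t$. ∎

## 4. Two further consequences

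The first is the subgaussian bound of [9]. Its constant is optimal, as the matrix $A=(1)$ with starting point $0$ shows.

**Corollary 3.** *If the walk starts at any $x\in[-1,1]^n$, then $A(X-x)$ is $1$-subgaussian.*

*Proof.* By Lemma 2, $\mathbb Ee^{\langle\theta,AX\rangle}=\mathbb E\Phi_\theta(X)\le\Phi_\theta(x)\le e^{\langle\theta,Ax\rangle+|\theta|^2/2}$. ∎

The second uses $\Psi$ as a pessimistic estimator in the sense of Raghavan [16].

**Corollary 4.** *A deterministic polynomial-time algorithm finds $X\in\{-1,1\}^n$ with $\|AX\|_\infty\le\sqrt{2\ln(2n)}$.*

*Proof.* The case $n=1$ is trivial, so let $n\ge2$ and $\lambda=\sqrt{2\ln(2n)}$. At each step, evaluate $\Psi$ at both endpoints to within $1/(2n)$, and move to the endpoint with the smaller computed value.

By Lemma 2, one of the endpoints has true value at most $\Psi(x)$. So each step increases $\Psi$ by at most $1/n$. By (4) and (5),
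$$\tfrac12e^{\lambda\|AX\|_\infty}\le\Psi(0)+1\le ne^{\lambda^2/2}=\tfrac12e^{\lambda^2}.$$
Hence $\|AX\|_\infty\le\lambda$. ∎

## Appendix: bit complexity

Suppose $A$ is rational. This also covers set systems, because the walk is unchanged when $A$ is scaled and so can be run on $M$ itself.

The equations for $u$ depend only on $A$ and the alive set. Gaussian elimination therefore gives an integer vector $U$ parallel to $u$ whose size is polynomial in the input size. If coordinate $j$ reaches $\pm1$ in a step, then
$$x'=x+\frac{\pm1-x_j}{U_j}\,U .$$
So if $D$ is a common denominator for $x$, then $D|U_j|$ is one for $x'$. Over at most $n$ steps, all points and transition probabilities thus have polynomial size. Rounding each probability to $b$ bits changes the output distribution by at most $n2^{-b}$ in total variation.

In Corollary 4, all exponents in $\Psi$ have absolute value $O(\lambda n+\lambda^2)$. Polynomially many bits therefore give the required accuracy.
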